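\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\title[Entropic repulsion in $|\nabla\phi|^p$ surfaces]{Entropic repulsion in $|\nabla\phi|^p$ surfaces:\\ an elementary proof of the large deviation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo, Martinelli and Toninelli showed that the low temperature $|\nabla\phi|^p$ surface, $p\in[1,\infty]$, is nonnegative on $[-L,L]^2$ with probability $\exp(-(8+o(1))\beta\tau_{p,\beta}LH_p(L))$. Here $\tau_{p,\beta}$ is the step free energy and $H_p(L)$ is the entropic repulsion height. We give a short self-contained proof, based on the four functions theorem, the Cauchy--Schwarz inequality and Peierls estimates. It uses no cluster expansion, no tilted surface tension and no previous result on the surface above a floor. The existence of $\tau_{p,\beta}$ is obtained along the way.
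\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$ and $p\in[1,\infty]$. The generalized solid-on-solid (SOS) model in a finite set $\La\subset\Z^2$ gives to a function $\phi:\Z^2\to\Z$ that vanishes outside $\La$ the probability
\[
\bbP_\La(\phi)=\frac1{Z_\La}\exp\Big[-\beta\sum_{xy}V(\phi(x)-\phi(y))\Big],\qquad V(a)=|a|^p,
\]
where each nearest neighbor bond $xy$ is counted once. For $p=\infty$ we set $V(0)=0$, $V(\pm1)=1$ and $V=+\infty$ elsewhere. Write $\La_{L,M}=([-L,L]\times[-M,M])\cap\Z^2$ and $\La_L=\La_{L,L}$.

For large $\beta$ the surface is rigid, and $\bbP_{\La_L}$ converges to an infinite volume Gibbs measure $\bbP$ \cite{BW}. Conditioning the surface to be nonnegative in $\La_L$ makes it rise, so as to leave room for downward spikes. This \emph{entropic repulsion} was established in \cite{BMF}. The height reached is, up to an additive constant,
\begin{equation}\label{Hdef}
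H_p(L)=\max\{h\in\mathbb N:\ \bbP(\phi(0)\ge h)\ge 5\beta/L\};
\end{equation}
see \cite{CLMST,CLMST2} for $p=1$, \cite{LMS} for $p>1$, and \cite{CL} for recent results on the level lines. This note is about the probability of the conditioning event.

\begin{maintheorem}\label{th:main}
There is $\beta_0>0$ such that, for all $\beta\ge\beta_0$ and $p\in[1,\infty]$,
\[
\lim_{L\to\infty}\frac1{8LH_p(L)}\log\bbP_{\La_L}\big(\phi(x)\ge0\text{ for all }x\in\La_L\big)=-\beta\,\tau_{p,\beta},
\]
where $\tau_{p,\beta}\in(0,\infty)$ is the surface tension at zero tilt, defined in \eqref{tau}. The statement remains true with $\bbP$ in place of $\bbP_{\La_L}$.
\end{maintheorem}

The theorem is due to Caputo, Martinelli and Toninelli, who proved it for $p=1$ in \cite{CMT} and for all $p$ in \cite{CMT2}. The formula says that the surface climbs $H_p(L)$ steps of length $8L$, and that each step costs $\beta\tau_{p,\beta}$ per unit length. Their proof follows these steps as an ensemble of interacting contours. It relies on a cluster expansion with sign constraints, on the theory of the tilted surface tension from \cite{DKS}, on the description of the conditioned surface in \cite{CLMST2,LMS}, and on a monotonicity property of partition functions with staircase boundary conditions.

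We work instead with partition functions of rectangles. There are three points.
\begin{enumerate}[a)]
\item Distant steps in a narrow strip are almost independent. A partition function is log-convex in the width of the strip, and this carries the estimate to wide strips. No gluing of contours is needed.
\item The four functions theorem splits an arbitrary boundary condition into its levels. Hence $n$ steps across a strip cost at least $n$ times as much as one step, whatever the heights on the lateral sides.
\item Very little entropic repulsion is needed. It is enough that each bulk site reach height $(1-\eps)H_p(L)$ with conditional probability $(\log L)^{-2}$, because the FKG inequality then lifts a whole square circuit at negligible cost. This one-site bound is deduced directly from \eqref{Hdef}.
\end{enumerate}
Apart from standard facts on connected subsets of $\Z^2$, the only result that we quote is the four functions theorem. About $V$ we use only that it is even and convex with $V(0)=0$ and $V(1)=1$, so the theorem holds for every such potential.

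Several ideas are borrowed. The use of staircases in the upper bound and the FKG treatment of the floor in the lower bound come from \cite{CMT,CMT2}. Our Theorem \ref{th:mon} is a version of Theorem 4.1 of those papers for arbitrary lateral data; as noted in \cite{CMT}, a related argument appears in \cite[Appendix 1]{BMF}. The spike mechanism behind c) is that of \cite{BMF}. Gradient clusters are taken from \cite{BW}, and swapping between two copies from \cite{vdB,Sh}. Log-concavity of one-site marginals is in \cite[Section 8.2]{Sh}. The log-convexity in a) is an instance of reflection positivity \cite{FILS}. Together, a) and b) identify the step free energy with the cost per step of a gentle slope. Identities of this kind were obtained by cluster expansion for the Ising interface in \cite{MS}, and through Ginibre's inequality for the dual of the XY model in \cite{DL}.

Section \ref{sec:prelim} contains the preliminaries. Points a), b) and c) are carried out in Sections \ref{sec:lower}, \ref{sec:mon} and \ref{sec:upper} respectively.

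\section{Clusters, swapping and surface tension}\label{sec:prelim}

For finite $\La$, let $\cB_\La$ be the set of bonds with an endpoint in $\La$, and let $\partial\La$ be the set of sites outside $\La$ with a neighbor in $\La$. Bonds have a fixed orientation, so that $\nabla\phi$ is a function on bonds, and $\cH_\La(\phi)$ is the sum of $V(\nabla\phi)$ over $\cB_\La$. We write $\phi_S$ for the restriction of $\phi$ to $S$. Given $\eta:\Z^2\to\Z$, let $\Om^\eta_\La$ be the set of integer functions equal to $\eta$ outside $\La$. For $A\subset\Z^\La$ put
\[
Z^\eta_\La(A)=\sum_{\phi\in\Om^\eta_\La:\ \phi_\La\in A}e^{-\beta\cH_\La(\phi)},\qquad Z^\eta_\La=Z^\eta_\La(\Z^\La),\qquad \rho_\La(\eta)=\frac{Z^\eta_\La}{Z^0_\La}.
\]
If $Z^\eta_\La>0$ we set $\bbP^\eta_\La(A)=Z^\eta_\La(A)/Z^\eta_\La$. The superscript $0$ is usually omitted. The ratio $\rho_\La(\eta)$ depends only on $\eta_{\partial\La}$, is unchanged when $\eta$ is replaced by $-\eta$ or by $\eta+k$, $k\in\Z$, and equals $1$ for constant $\eta$. The letters $c,C$ denote positive constants that depend only on $\beta$ and may change from line to line.

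Fixing the heights on $S\subset\La$ decouples the connected components $R_i$ of $\La\setminus S$. Thus, for every $f:\Z^2\to\Z$,
\begin{equation}\label{pin}
\frac{Z^f_\La(\phi_S=f_S)}{Z_\La}=\bbP_\La(\phi_S=0)\,e^{-\beta\cH^S(f)}\prod_i\rho_{R_i}(f),
\end{equation}
where $\cH^S(f)$ is the sum of $V(\nabla f)$ over $\cB_\La\setminus\cB_{\La\setminus S}$.

\subsection{The four functions theorem}
The theorem of Ahlswede and Daykin \cite{AD} is the following. If nonnegative functions on a finite distributive lattice satisfy $f_1(a)f_2(b)\le f_3(a\vee b)f_4(a\wedge b)$ for all $a,b$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. It extends to $\Z^\La$ by monotone convergence.

On each bond, the gradients of $\phi\vee\psi$ and $\phi\wedge\psi$ lie between those of $\phi$ and $\psi$, and have the same sum. Since $V$ is convex, $\cH_\La(\phi\vee\psi)+\cH_\La(\phi\wedge\psi)\le\cH_\La(\phi)+\cH_\La(\psi)$. Therefore
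\begin{equation}\label{4f}
Z^\eta_\La(A)\,Z^{\eta'}_\La(B)\le Z^{\eta\vee\eta'}_\La(A\vee B)\,Z^{\eta\wedge\eta'}_\La(A\wedge B),
\end{equation}
where $A\vee B=\{a\vee b:a\in A,\,b\in B\}$, and similarly for $A\wedge B$.

As usual, \eqref{4f} shows that $\bbP^\eta_\La$ is stochastically increasing in $\eta$. It also gives the FKG inequality for increasing events, both under $\bbP^\eta_\La$ and under $\bbP^\eta_\La(\,\cdot\mid\phi_S\ge0)$. Finally, the choice $\eta=0$, $\eta'=1$, $A=\{\phi(x)\ge h+1\}$, $B=\{\phi(x)\ge h\}$ shows that
\begin{equation}\label{lc}
h\mapsto\bbP_\La(\phi(x)\ge h)\quad\text{is log-concave.}
\end{equation}

\subsection{Clusters and swapping}
Two bonds are \emph{adjacent} if they are sides of a common unit square. A set of bonds \emph{surrounds} $x$ if it meets every infinite self-avoiding path from $x$. There are at most $36^m$ connected sets of $m$ bonds that contain a given bond, and at most $m\,36^m$ that surround a given site. Put
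\[
q=\sum_{(i,j)\in\Z^2\setminus\{(0,0)\}}e^{-\beta(|i|+|j|)}.
\]
We choose $\beta_0\ge1$ so large that, for $\beta\ge\beta_0$,
\begin{equation}\label{peierls}
\sum_K(eq)^{|K|}\le\tfrac14,
\end{equation}
whether $K$ ranges over the finite connected sets containing a given bond or over those surrounding a given site. This is our only condition on $\beta$, and it is assumed from now on.

Given a pair $(\phi,\psi)$ of height functions, call a bond \emph{active} if $\nabla\phi$ or $\nabla\psi$ is nonzero on it. A \emph{cluster} is a connected component of the set of active bonds. Let $K$ be a union of clusters. On each unit square, $K$ contains all the active bonds or none of them, so $\ind_K\nabla\phi$ and $\ind_K\nabla\psi$ are again gradients. We can therefore \emph{erase} $K$, by setting both gradients to zero on $K$, or \emph{swap} $K$, by exchanging the two gradients on $K$. Swapping changes neither the clusters nor the total energy on any bond.

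When $\La^c$ is connected, we identify $\Om^\eta_\La$ with the set of gradients that agree with $\nabla\eta$ off $\cB_\La$. If $\phi$ and $\psi$ are finitely supported, then $\phi=\sum_K\phi^K$, where $K$ runs over the clusters, $\nabla\phi^K=\ind_K\nabla\phi$, and $\phi^K$ vanishes at the sites not surrounded by $K$.

Let $U,U'$ be finite sets with connected complements. A pair in $\Om^0_U\times\Om^0_{U'}$ having $K$ as a union of clusters is determined by its gradients on $K$ and by the pair obtained by erasing $K$. Since $V(a)\ge|a|$, all such pairs together have weight at most $q^{|K|}Z_UZ_{U'}$. By \eqref{peierls}, for any given bond or site,
\begin{equation}\label{big}
\bbP_U\otimes\bbP_{U'}\big(\text{a cluster of size $\ge r$ contains the bond, or surrounds the site}\big)\le e^{-r}.
\end{equation}

\begin{lemma}\label{lem:pure}
Let $R$ be a rectangle, $S\subset R$ and $x\in R$.
\begin{enumerate}[\rm(i)]
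\item $\bbP_R(\phi_S=0)\ge e^{-|S|/4}$, and $\bbP_R(\phi(x)\ge h)\le e^{-h}$ for $h\ge0$.
\item If a rectangle $R'\subset R$ contains $S+\La_r$, the laws of $\phi_S$ under $\bbP_R$ and $\bbP_{R'}$ are within $|S|e^{-r}$ in total variation.
\item $Z_{\La_{a,M}}^2\ge(1-CMe^{-a})\,Z_{\La_{a-1,M}}Z_{\La_{a+1,M}}$ for all $a,M\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\psi=0$ and erase all clusters that surround a site of $S$. What remains vanishes on $S$. Hence
\[
Z_R\le Z_R(\phi_S=0)\prod_K(1+q^{|K|})\le e^{|S|/4}Z_R(\phi_S=0),
\]
where $K$ runs over the finite connected sets surrounding a site of $S$. In particular $\bbP_R(\phi(x)\ne0)\le1/4$. By symmetry $\bbP_R(\phi(x)\ge1)\le\frac17\bbP_R(\phi(x)\ge0)$, and the tail bound follows from \eqref{lc}.

(ii) Swapping all clusters contained in $\cB_{R'}$ is a weight preserving involution of $\Om^0_R\times\Om^0_{R'}$. It exchanges $\phi_S$ and $\psi_S$, unless some cluster surrounds a site of $S$ and is not contained in $\cB_{R'}$. Such a cluster has at least $r$ bonds, so \eqref{big} applies.

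(iii) Let $R^\pm=\La_{a,M}\pm(1,0)$. Given a pair in $\Om^0_{\La_{a+1,M}}\times\Om^0_{\La_{a-1,M}}$, swap all clusters not contained in $\cB_{R^-}$. This map is injective and preserves weights. The new pair lies in $\Om^0_{R^-}\times\Om^0_{R^+}$, unless some cluster is contained neither in $\cB_{R^-}$ nor in $\cB_{R^+}$. Such a cluster has at least $a$ bonds, and contains one of the at most $CM$ bonds of $\cB_{\La_{a+1,M}}\setminus\cB_{R^-}$. Apply \eqref{big} again.
\end{proof}

By (ii), the measures $\bbP_R$ converge along all sequences of rectangles increasing to $\Z^2$, to one and the same limit $\bbP$. This limit is thus translation invariant. It inherits (i), (ii), \eqref{lc}, the Markov property and the FKG inequalities for local events.

Applying \eqref{pin} in a large square, with $S=\La_h$ and the pyramid $f(x)=(h-\|x\|_\infty)_+$, gives $\bbP(\phi(0)\ge h)\ge e^{-Ch^2}$ for $h\ge1$. Together with (i), this shows that for large $L$
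\begin{equation}\label{Hsize}
c\sqrt{\log L}\le H_p(L)\le\log L.
\end{equation}
We need no finer information on the size of $H_p(L)$.

\subsection{Surface tension}
Let $s_a(x)=\ind_{\{x_2\ge a\}}$ be the unit step at row $a$, and let $\cZ_w(\ell)=\rho_{\La_{\ell,w}}(s_0)$.

\begin{lemma}\label{lem:steps}
For every $\ell\ge1$ the limit $\cZ(\ell)=\lim_{w\to\infty}\cZ_w(\ell)$ exists, and
\begin{equation}\label{Zbounds}
e^{-C\ell}\le\cZ(\ell)\le e^{-\ell}.
\end{equation}
Let $k,w\ge1$ and $\eta=s_{a_1}+\dots+s_{a_k}$, with $|a_j|\le M-w$ and $a_{j+1}-a_j\ge2w+2$ for all $j$. Then
\begin{equation}\label{indep}
\big|\rho_{\La_{\ell,M}}(\eta)-\cZ(\ell)^k\big|\le2e^{2k-w}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\La_{\ell,M}$, and let $U\subset R$ be the union of the $k$ rectangles $\La_{\ell,w}+(0,a_j)$. No bond joins two of them, so $\rho_U(\eta)=\cZ_w(\ell)^k$. We compare the two sets of pairs
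\[
\mathcal X=\Om^\eta_R\times\Om^0_U,\qquad\mathcal Y=\Om^0_R\times\Om^\eta_U,
\]
with weights $e^{-\beta\cH_R(\phi)-\beta\cH_R(\psi)}/(Z_RZ_U)$. Since $\nabla\eta=0$ on $\cB_R\setminus\cB_U$, their total weights are $\rho_R(\eta)$ and $\cZ_w(\ell)^k$.

In both sets, the active bonds outside $\cB_R$ form $2k$ horizontal half-lines of vertical bonds. Let $K$ be the union of the infinite clusters, and $K_0=K\cap\cB_R$. Erasing $K$ gives a pair in $\Om^0_R\times\Om^0_U$, so the pairs with a given $K_0$ have weight at most $q^{|K_0|}$. Each component of $K_0$ contains one of the $6k$ bonds of $\cB_R$ adjacent to the half-lines. By \eqref{peierls}, $\sum_{K_0}(eq)^{|K_0|}\le e^{6k/4}$. Therefore, in $\mathcal X$ as well as in $\mathcal Y$,
\begin{equation}\label{K0}
\text{the pairs with $|K_0|\ge m$ have total weight at most $e^{2k-m}$.}
\end{equation}
Swapping $K$ is a weight preserving bijection between the pairs of $\mathcal X$ with $K_0\subset\cB_U$ and the pairs of $\mathcal Y$ with $K_0\subset\cB_U$. All other pairs have $|K_0|\ge w$. Hence
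\begin{equation}\label{indep0}
|\rho_R(\eta)-\cZ_w(\ell)^k|\le e^{2k-w}.
\end{equation}

Now take $k=1$ and $a_1=0$. Then \eqref{indep0} shows that $\cZ(\ell)$ exists and is within $e^{2-w}$ of $\cZ_w(\ell)$. The set $K_0$ meets each of the $2\ell+1$ columns of $R$, because erasing $K$ removes the height difference between top and bottom. So \eqref{K0} gives $\cZ_w(\ell)\le e^{1-2\ell}\le e^{-\ell}$. The bound $\cZ_w(\ell)\ge e^{-C\ell}$ follows from \eqref{pin} and Lemma \ref{lem:pure}(i), with $f=s_0$ and $S$ made of the rows $-1$ and $0$. This proves \eqref{Zbounds}. Finally $|\cZ_w(\ell)^k-\cZ(\ell)^k|\le ke^{2-w}\le e^{2k-w}$, and \eqref{indep} follows from \eqref{indep0}.
\end{proof}

The quantity $\cZ(\ell)$ is denoted $\cZ(0;0;\ell)$ in \cite[Section 2.3]{CMT2}. As there, the \emph{surface tension} at zero tilt is
\begin{equation}\label{tau}
\tau_{p,\beta}=\lim_{\ell\to\infty}t_\ell,\qquad t_\ell=-\frac1{2\beta\ell}\log\cZ(\ell).
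\end{equation}
By \eqref{Zbounds} we have $c\le t_\ell\le C$. The existence of the limit is proved in Section \ref{sec:tau}, and is not used before that point.

\section{Lower bound}\label{sec:lower}

Conditioning on $\phi_{\partial\La_L}=0$ and using Lemma \ref{lem:pure}(i), we get
\begin{equation}\label{compare}
\bbP(\phi_{\La_L}\ge0)\ge e^{-2L-1}\,\bbP_{\La_L}(\phi_{\La_L}\ge0).
\end{equation}
Since $H_p(L)\to\infty$, Theorem \ref{th:main} reduces to a lower bound for $\bbP_{\La_L}$ and an upper bound for $\bbP$.

\subsection{A long staircase}
For $n\in\mathbb N$ let
\[
M_n=4n^4,\qquad\eta_n=\sum_{j=1}^ns_{3jn^3}.
\]

\begin{proposition}\label{prop:stair}
For all large $n$ and all $\ell\ge n$,
\[
\log\rho_{\La_{\ell,M_n}}(\eta_n)\ge-2\beta\ell n\,\big(t_n+Cn^{-1/2}\big).
\]
\end{proposition}

\begin{proof}
Write $M=M_n$, $Y(a)=Z^{\eta_n}_{\La_{a,M}}$, $F(a)=\log\rho_{\La_{a,M}}(\eta_n)$ and $r=\lceil\sqrt n\,\rceil$. Lemma \ref{lem:steps} applies with $k=n$ and $w=n^3$. The error in \eqref{indep} is then much smaller than $\cZ(n)^n\ge e^{-Cn^2}$. So for large $n$,
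\begin{equation}\label{start}
F(r)\le0,\qquad F(n)\ge-\Delta,\qquad\text{where }\Delta=2\beta n^2t_n+1.
\end{equation}

For a column of heights $\sigma$, let $\nu(\sigma)$ be the weight of the vertical bonds of that column, including the two boundary bonds. Let $W_j(\sigma)$ be the partition function of $j$ columns with boundary condition $\sigma$ on one vertical side and $\eta_n$ on the other three sides. Recall that $\eta_n$ depends only on the row. Summing over the heights in the column $x_1=0$, or in the column $x_1=1$, we find
\[
Y(a)=\sum_\sigma\nu(\sigma)W_a(\sigma)^2=\sum_\sigma\nu(\sigma)W_{a+1}(\sigma)W_{a-1}(\sigma).
\]
By Cauchy--Schwarz, $Y(a)^2\le Y(a-1)Y(a+1)$. Combined with Lemma \ref{lem:pure}(iii), this gives
\[
F(a+1)-2F(a)+F(a-1)\ge-CMe^{-a},\qquad a\ge r.
\]
For large $n$ these errors add up to at most $1$.

By \eqref{start}, one of the increments $F(a+1)-F(a)$ with $r\le a<n$ is at least $-\Delta/(n-r)$. All later increments are then at least $-\Delta/(n-r)-1$. Consequently
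\[
F(\ell)\ge-\Delta-(\ell-n)\Big(\frac\Delta{n-r}+1\Big)\ge-\ell\Big(\frac\Delta{n-r}+1\Big).
\]
Since $t_n\le C$, this is the required bound.
\end{proof}

\subsection{Proof of the lower bound}
Let $L$ be large, and put
\[
H=H_p(L),\qquad M=M_H,\qquad m=\lfloor\sqrt H\rfloor,\qquad\ell=L-m-2M-2.
\]
We raise the surface by $m$ rigid steps and then by the staircase $\eta_H$. Viewing $\eta_H$ as a function of one variable, define
\[
f(x)=\min\{d_+,m\}+\eta_H(d-m-M-1),\qquad d=L+1-\|x\|_\infty.
\]
The function $f$ is nonnegative, vanishes outside $\La_L$, and changes by at most $1$ along each bond.

Let $R_1=([-\ell,\ell]\times[\ell+2,L-m])\cap\Z^2$, and let $R_2,R_3,R_4$ be its images under rotations by right angles. Let $S$ be the complement in $\La_L$ of $\La_\ell\cup R_1\cup\dots\cup R_4$, so that these five rectangles are the components of $\La_L\setminus S$. On $\partial\La_\ell$ we have $f=m+H$. Up to a rigid motion, $R_i$ with boundary condition $f$ is $\La_{\ell,M}$ with boundary condition $m+\eta_H$. Moreover $\cH^S(f)\le4|S|\le C(mL+M^2)\le CmL$, by \eqref{Hsize}. Thus \eqref{pin}, Lemma \ref{lem:pure}(i) and Proposition \ref{prop:stair} give
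\begin{equation}\label{frame}
\log\bbP_{\La_L}(\phi_S=f_S)\ge-8\beta LH\,t_H-CL\sqrt H.
\end{equation}

Given $\phi_S=f_S$, the five rectangles are independent. Their boundary conditions are at least $m$ for the $R_i$, and at least $H$ for $\La_\ell$. We use monotonicity in the boundary condition, the FKG inequality, the symmetry $\phi\mapsto-\phi$, and $1-u\ge e^{-2u}$ for $0\le u\le1/2$. This yields
\[
\log\bbP_{\La_L}(\phi_{\La_L}\ge0\mid\phi_S=f_S)\ge-8\sum_{x\in R_1}\bbP_{R_1}(\phi(x)>m)-2\sum_{x\in\La_\ell}\bbP_{\La_\ell}(\phi(x)>H).
\]
The first sum is at most $CLH^4e^{-m}\le CL$. For the second, let $r=\lceil2\log L\rceil$. If $x+\La_r\subset\La_\ell$, the term is at most $5\beta/L+e^{-r}$, by \eqref{Hdef} and Lemma \ref{lem:pure}(ii). The remaining sites contribute at most $CLre^{-H}\le CL$, by \eqref{Hsize}. So both sums are at most $CL$, and \eqref{frame} gives
\begin{equation}\label{lower}
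\log\bbP_{\La_L}(\phi_{\La_L}\ge0)\ge-8\beta LH\,t_H-CL\sqrt H.
\end{equation}
Since $t_H\to\tau_{p,\beta}$ (Section \ref{sec:tau}), this is the lower bound in Theorem \ref{th:main}.

\section{A monotonicity property}\label{sec:mon}

We now bound the partition function of a rectangle from above, uniformly in the heights on its lateral sides.

\begin{theorem}\label{th:mon}
Let $R$ be a rectangle with $2\ell+1$ columns, $\ell\ge1$, and let $n\ge0$. Suppose that $\eta\le0$ on the bottom side of $\partial R$ and $\eta\ge n$ on the top side. Then
\[
\rho_R(\eta)\le e^{\ell+1}\cZ(\ell)^n.
\]
\end{theorem}

\subsection{Splitting into levels}
If $A$ and $B$ are the whole space, \eqref{4f} reads
\begin{equation}\label{super}
\rho_\La(\eta)\rho_\La(\eta')\le\rho_\La(\eta\vee\eta')\rho_\La(\eta\wedge\eta').
\end{equation}

\begin{lemma}\label{lem:levels}
For all finite $\La$, all $\eta$ and all $n\ge0$,
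\[
\rho_\La(\eta)\le\prod_{k\in\Z}\rho_\La(\ind_{\{\eta\ge k\}})\le1,\qquad\rho_\La(\eta)\le\rho_\La\big((\eta\vee0)\wedge n\big).
\]
\end{lemma}

\begin{proof}
For constant $\eta'=k$, \eqref{super} gives $\rho_\La(\eta)\le\rho_\La(\eta\vee k)\rho_\La(\eta\wedge k)$. Applying this successively at each level between the minimum and the maximum of $\eta_{\partial\La}$ yields the first inequality. If $\xi$ takes values in $\{0,1\}$, then $\rho_\La(\xi)^2=\rho_\La(\xi)\rho_\La(1-\xi)\le\rho_\La(1)\rho_\La(0)=1$. Hence $\rho_\La\le1$. For the last inequality, split at $k=0$ and at $k=n$, and bound the two outer factors by $1$.
\end{proof}

\begin{lemma}\label{lem:one}
If $s_j\le\xi\le s_i$ for some $i<j$, then $\limsup_{M\to\infty}\rho_{\La_{\ell,M}}(\xi)\le\cZ(\ell)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_{\La_{\ell,M}}$. By Lemma \ref{lem:steps}, $\rho(s_a)\to\cZ(\ell)>0$ for each fixed $a$. We argue by induction on $j-i$.

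If $j=i+1$, only the two boundary sites in row $i$ are undetermined. If $\xi$ agrees at these two sites, then $\rho(\xi)$ equals $\rho(s_i)$ or $\rho(s_{i+1})$. Otherwise, \eqref{super} applied to $\xi$ and its mirror image in the vertical axis gives $\rho(\xi)^2\le\rho(s_i)\rho(s_{i+1})$.

If $j>i+1$, pick $i<a<j$ and use $\rho(\xi)\rho(s_a)\le\rho(\xi\vee s_a)\rho(\xi\wedge s_a)$. The induction hypothesis covers both factors on the right, since $s_a\le\xi\vee s_a\le s_i$ and $s_j\le\xi\wedge s_a\le s_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mon}]
Let $R=([-\ell,\ell]\times[a,b])\cap\Z^2$. By Lemma \ref{lem:levels} we may assume $0\le\eta\le n$. Without changing $\eta_{\partial R}$, we may then set $\eta=0$ on all rows below $a$ and $\eta=n$ on all rows above $b$. For large $M$, apply \eqref{pin} in $\La=\La_{\ell,M}$, with $f=\eta$ and $S$ made of the rows $a-1$ and $b+1$. Here $\cH^S(\eta)=0$, and the two components other than $R$ have constant boundary conditions. Hence
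\[
e^{-\ell-1}\rho_R(\eta)\le\rho_\La(\eta)\le\prod_{k=1}^n\rho_\La(\ind_{\{\eta\ge k\}}).
\]
Let $M\to\infty$ and apply Lemma \ref{lem:one} to each factor.
\end{proof}

\subsection{Existence of the surface tension}\label{sec:tau}
Apply Theorem \ref{th:mon} to the staircase of Proposition \ref{prop:stair}. Comparing the two bounds, we obtain $t_\ell\le t_n+Cn^{-1/2}$ for all large $n$ and all $\ell\ge n$. Thus $\limsup t_\ell\le\liminf t_n$, and the limit \eqref{tau} exists. It lies in $(0,\infty)$ by \eqref{Zbounds}.

\section{Upper bound}\label{sec:upper}

Let $\Gamma_\ell=\{x:\|x\|_\infty=\ell+1\}$. We first bound the probability that this circuit is lifted to height $n$. We then show that the floor makes such a lifting inexpensive.

\begin{proposition}\label{prop:ring}
For all $\ell\ge1$ and $n\ge0$, we have $\bbP(\phi_{\Gamma_\ell}\ge n)\le e^{C\ell}\cZ(\ell)^{4n}$.
\end{proposition}

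\begin{proof}
Write $E_n=\{\phi_{\Gamma_\ell}\ge n\}$. By \eqref{Zbounds} we can fix an integer $N$ with $3\ell\le N\le C\ell$ and $e^{-N}\le\frac12\cZ(\ell)^4$.

We start with the measure $\bbP_{\La_N}$. The set
\[
S=\{x\in\La_N:\ |x_1|=\ell+1\text{ or }|x_2|=\ell+1\}
\]
contains $\Gamma_\ell$ and cuts $\La_N$ into nine rectangles. Let $f$ vanish off $S$ and satisfy $f_{\Gamma_\ell}\ge n$. In \eqref{pin}, the four rectangles that join a side of $\Gamma_\ell$ to $\partial\La_N$ are covered by Theorem \ref{th:mon}, up to a rigid motion. The other five have $\rho\le1$ by Lemma \ref{lem:levels}. Thus
\[
\bbP_{\La_N}(\phi_S=f_S)\le e^{-\beta\cH^S(f)}\,e^{4\ell+4}\,\cZ(\ell)^{4n}.
\]
To sum over $f$, keep in $\cH^S$ only the bonds of a forest that links each site of $S$ to $\partial\La_N$. This gives $\sum_fe^{-\beta\cH^S(f)}\le(\sum_{i\in\Z}e^{-\beta|i|})^{|S|}\le2^{|S|}$, and so
\begin{equation}\label{box}
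\bbP_{\La_N}(E_n)\le e^{C\ell}\cZ(\ell)^{4n}.
\end{equation}

Next, let $\La\supset\La_N$ be any square, and put $u_n=\bbP_\La(E_n)$. On $E_n$, with $n\ge1$, let $D\subset\La$ be the connected component of $\{\phi\ge1\}$ that contains $\Gamma_\ell$, with its holes filled. Let $K$ be the set of bonds between $D$ and $D^c$. Since $D$ and $D^c$ are connected, $K$ is connected. It surrounds the origin and determines $D$. Each of its bonds has $\phi\ge1$ at the inner endpoint and $\phi\le0$ at the outer one.

For a given $D$, the injective map $\phi\mapsto\phi-\ind_D$ takes values in $E_{n-1}$, and lowers the energy by at least $|K|$. By \eqref{peierls} and $e^{-\beta}\le q$, the sets $D$ with $|K|>N$ contribute at most $e^{-N}u_{n-1}$ to $u_n$.

There are at most $e^{CN}$ sets $D$ with $|K|\le N$. Each of them satisfies $D\subset\La_N$ and $|\partial D|\le N$, and contributes at most
\[
\bbP_\La(E_n,\ \phi_{\partial D}\le0)\le\bbP_D(E_n)\le e^{N/4}\,\bbP_{\La_N}(E_n).
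\]
The first inequality is monotonicity in the boundary condition. The second holds by Lemma \ref{lem:pure}(i), because $\bbP_D$ is the law in $D$ of $\bbP_{\La_N}$ conditioned on $\phi_{\partial D}=0$.

With \eqref{box} we obtain $u_n\le\frac12\cZ(\ell)^4u_{n-1}+e^{C\ell}\cZ(\ell)^{4n}$. Since $u_0\le1$, induction gives $u_n\le2e^{C\ell}\cZ(\ell)^{4n}$. Finally, let $\La\uparrow\Z^2$.
\end{proof}

Fix $\eps\in(0,1/4)$, and put
\[
H=H_p(L),\qquad n=\lfloor(1-\eps)H\rfloor,\qquad b=\lfloor\eps L\rfloor.
\]

\begin{lemma}\label{lem:rep}
For all large $L$ and all $x\in\La_{L-2b}$,
\[
\bbP(\phi(x)\ge n\mid\phi_{\La_L}\ge0)\ge(\log L)^{-2}.
\]
\end{lemma}

\begin{proof}
Log-concavity \eqref{lc} and the definition \eqref{Hdef} give
\[
\bbP(\phi(0)\ge n)\ge\bbP(\phi(0)\ge0)^{1-n/H}\,\bbP(\phi(0)\ge H)^{n/H}\ge\tfrac12L^{-1+\eps}.
\]
Let $r=\lceil2\log L\rceil$. By Lemma \ref{lem:pure}(ii) and symmetry,
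\begin{equation}\label{spike}
\bbP_{\La_r}(\phi(0)\le-n)\ge\tfrac14L^{-1+\eps}.
\end{equation}

Suppose that the claim fails at some $x$. Choose $J\ge c(b/r)^2$ sites $y_1,\dots,y_J$ such that the squares $y_j+\La_{r+1}$ are disjoint and contained in $\La_b$. Let
\[
\mu_j=\bbP(\,\cdot\mid\phi(y_i)\ge0\text{ for all }i<j).
\]
For any $y\in\La_b$, the translation that takes $y$ to $x$ maps $\La_b$ into $\La_L$. By FKG, enlarging the set on which the floor is imposed can only raise the surface. Hence
\[
\mu_j(\phi(y)\ge n)\le\bbP(\phi(x)\ge n\mid\phi_{\La_L}\ge0)<(\log L)^{-2}.
\]
By a union bound, with $\mu_j$-probability at least $1/2$ we have $\phi\le n-1$ on all of $y_j+\partial\La_r$. Now condition on the heights outside $y_j+\La_r$, and use monotonicity in the boundary condition and \eqref{spike}. This gives $\mu_j(\phi(y_j)<0)\ge\frac18L^{-1+\eps}$. Therefore, for large $L$,
\[
\bbP(\phi_{\La_L}\ge0)\le\prod_{j=1}^J\mu_j(\phi(y_j)\ge0)\le\exp\big(-\tfrac18JL^{-1+\eps}\big)\le\exp\big(-L^{1+\eps/2}\big).
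\]
This is impossible, since \eqref{compare}, \eqref{lower} and \eqref{Hsize} give $\bbP(\phi_{\La_L}\ge0)\ge e^{-CL\log L}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Take $\ell=L-2b-1$, so that $\Gamma_\ell\subset\La_{L-2b}$ and $|\Gamma_\ell|\le8L$. By Lemma \ref{lem:rep} and the FKG inequality for the conditioned measure,
\[
\bbP(\phi_{\Gamma_\ell}\ge n\mid\phi_{\La_L}\ge0)\ge(\log L)^{-16L}.
\]
Proposition \ref{prop:ring} then gives
\[
\log\bbP(\phi_{\La_L}\ge0)\le16L\log\log L+CL-8\beta\ell n\,t_\ell.
\]
By \eqref{Hsize}, the first two terms on the right are $o(LH)$. Hence
\[
\limsup_{L\to\infty}\frac1{8LH_p(L)}\log\bbP(\phi_{\La_L}\ge0)\le-(1-2\eps)(1-\eps)\,\beta\,\tau_{p,\beta}.
\]
Let $\eps\to0$. Together with \eqref{compare} and \eqref{lower}, this proves Theorem \ref{th:main} for both measures.
\end{proof}

\end{document}
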